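\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\dot{\mathcal H}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability without localisation]{Stability of equilibria without localisation\\ for a Hartree equation for random fields}
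\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree equation for random fields near its homogeneous Gaussian equilibria, in dimension $d\geq3$. Under the Penrose condition, and for any interaction with bounded Fourier transform, we prove scattering for all small perturbations in the scale invariant space $L^2_\omega\dot H^{d/2-1}$. No localisation is required and the mass may be infinite. We also treat slowly decaying modulations of the equilibrium. For these, $\dot H^{(d-3)/2}$ is the exact low frequency threshold between stability and norm inflation. Finally, for $d\geq4$, we show that the localisation exponent $2d/(d+2)$ of Collot and de Suzzoni is optimal for scattering in $L^2_\omega H^{d/2-1}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homogeneous gases of infinitely many fermions}

This paper is about the large time behaviour of the equation
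\begin{equation}\label{eq}
i\partial_tX=-\Delta X+\big(w*\E(|X|^2)\big)X
\end{equation}
for a random field $X:\R\times\R^d\times\Omega\to\mathbb C$. De Suzzoni \cite{dS} proposed it as a mean-field model for infinitely many fermions. The covariance operator of $X$ solves the Hartree equation for density matrices. We assume throughout that $\hat w$ is real, even, bounded, and continuous at the origin. This includes the cubic Schr\"odinger equation $w=\pm\delta$.

Let $dW$ be a complex white noise on $\R^d$ and let $f\in L^2(\R^d)$. The Wiener integral
\[
Y(t,x)=\int_{\R^d}f(\eta)e^{i\eta\cdot x-it(m+|\eta|^2)}\,dW(\eta),\qquad m=\hat w(0)\int|f|^2,
\]
solves \eqref{eq}, and its law is invariant under translations. It describes a homogeneous gas with momentum distribution $g=|f|^2$. We study data $X(0)=Y(0)+Z_0$, and we set
\[
s=\frac d2-1,\qquad S(t)=e^{-it(m-\Delta)},\qquad \rho=\E(|X|^2)-\E(|Y|^2).
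\]

Collot and de Suzzoni \cite{CdS1} proved that $X-Y$ scatters in $L^2_\omega H^s$ when $d\geq4$ and $Z_0$ is small in $L^2_\omega H^s\cap L^{2d/(d+2)}_xL^2_\omega$, for regular $w$ and for regular, radial, decreasing $g$. They treated dimensions $2$ and $3$ in \cite{CdS2}; in dimension $3$, $w$ is a measure and $Z_0\in L^2_\omega H^{1/2}\cap L^{3/2}_xL^2_\omega$. Hadama \cite{H1} considered rougher equilibria, with data of both negative and positive Sobolev regularity.

For density matrices, the theory started with Lewin and Sabin \cite{LS} in dimension $2$. Chen, Hong and Pavlovi\'c \cite{CHP} treated Hilbert--Schmidt perturbations for $d\geq3$, above the critical regularity and with $\hat w(0)=0$. Hadama \cite{H2} and Borie, Hadama and Sabin \cite{BHS} reached the critical regularity and all bounded $\hat w$, for perturbations in the Schatten class of exponent $2d/(d+1)$. Decay rates for smooth localised data are obtained in \cite{You,NY}.

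In all these works the covariance is perturbed by a Hilbert--Schmidt operator. The results for fields require finite mass, together with some further decay or negative regularity. Near the vacuum $f=0$, by contrast, smallness in $\dot H^s$ is enough \cite{CW}. We show that it is also enough at positive density.

\subsection{Statement of the results}

The linear response of the gas is described by the Lindhard function
\[
m_f(\zeta,k)=-2\int_0^\infty e^{-i\zeta t}\sin(t|k|^2)\,\hat g(2tk)\,dt,\qquad \Im\zeta<0 .
\]
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $|f(\xi)|\leq C\an\xi^{1-d}$.
\item[(H2)] $\int_\Pi|g(\xi+k)-g(\xi)|\,d\sigma(\xi)\leq C|k|$ for every $k\neq0$ and every affine hyperplane $\Pi$ orthogonal to $k$.
\item[(H3)] (Penrose condition) $\inf\{|1-\hat w(k)m_f(\zeta,k)|:\ \Im\zeta<0,\ k\in\R^d\}>0$.
\end{itemize}

A field splits as $Z=Z^1+Z^\perp$, where $Z^1(x)$ is the orthogonal projection of $Z(x)$ in $L^2_\omega$ onto the Wiener integrals. We write
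\[
Z^1(x)=\int z(x,\eta)e^{i\eta\cdot x}dW(\eta),\qquad \|Z^1\|_{\HH^\sigma}=\|z\|_{L^2_\eta\dot H^\sigma_x}.
\]
The space $\HH^\sigma$ consists of such fields $Z^1$, and it measures modulations of the equilibrium. For instance $\|aY(0)\|_{\HH^\sigma}=\|a\|_{\dot H^\sigma}\|f\|_{L^2}$. For $\sigma\leq s$ we put
\[
\|Z\|_{E_\sigma}=\|Z^1\|_{\HH^\sigma}+\|Z^1\|_{\HH^s}+\|Z^\perp\|_{L^2_\omega\dot H^s},
\qquad
F=L^2_\omega\dot H^s+\HH^s+\HH^{s+\frac12}.
\]
The group $S(t)$ is isometric on $F$, and $F\subset(L^d_x+L^{2d}_x)L^2_\omega$ by Sobolev's inequality. The notion of solution is made precise in Definition \ref{def:sol}.

\begin{theorem}[Stability without localisation]\label{th1}
Let $d\geq3$ and assume {\rm(H1)--(H3)}. Let $E$ be either $L^2_\omega\dot H^{d/2-1}$, or $E_\sigma$ with $\sigma\leq\frac{d-3}2$. There exist $\e_0,C>0$ such that, if $\|Z_0\|_E\leq\e_0$, then \eqref{eq} has a unique global solution with $X(0)=Y(0)+Z_0$, and
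\[
\|\rho\|_{L^2(\R,\dot H^s)}+\sup_t\|X(t)-Y(t)\|_F\leq C\|Z_0\|_E .
\]
Moreover there exist $Z_\pm\in F$ such that
\[
X(t)=Y(t)+S(t)Z_\pm+o_F(1)\qquad\text{as }t\to\pm\infty,
\]
and $X(t)-Y(t)\to0$ in $(L^d_x+L^{2d}_x)L^2_\omega$.
\end{theorem}

For the negative results we exclude degenerate situations.
\begin{itemize}
\item[(H4)] $\hat w(0)\neq0$, and $|f|\geq c>0$ on some ball $\BB=\{|\eta|\leq r_0\}$.
\end{itemize}
The next theorem contains that of \cite{CdS1}. It also shows that in Theorem \ref{th1} one cannot replace $F$ by $L^2_\omega\dot H^s$.

\begin{theorem}[The role of localisation]\label{th2}
Let $d\geq4$ and assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item[(i)] Let $Z_0\in L^2_\omega H^s\cap L^{2d/(d+2)}_xL^2_\omega$ satisfy only the smallness condition $\|Z_0\|_{L^2_\omega\dot H^s}\leq\e_0$. Then $S(-t)(X(t)-Y(t))$ converges in $L^2_\omega H^s$ as $t\to\pm\infty$.
\item[(ii)] Assume {\rm(H4)} and let $p>2d/(d+2)$. There are arbitrarily small data $Z_0$ in $L^2_\omega H^s\cap L^p_xL^2_\omega$ for which $\|X(t)-Y(t)\|_{L^2_\omega\dot H^s}\to\infty$ as $t\to+\infty$.
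\end{enumerate}
\end{theorem}

The range of $\sigma$ in Theorem \ref{th1} is optimal. Observe that $\|\E X(t)\|_{\dot H^s}\leq\|X(t)-Y(t)\|_F$, because Wiener integrals are centred.

\begin{theorem}[Norm inflation beyond the threshold]\label{th3}
Let $d\geq3$, assume {\rm(H1)--(H4)}, and let $\frac{d-3}2<\sigma\leq s$. For every $\e>0$ there exist $T>0$ and a solution of \eqref{eq} on $[0,T]$ such that
\[
\|X(0)-Y(0)\|_{E_\sigma}\leq\e,\qquad\|\E X(T)\|_{\dot H^s}\geq1/\e .
\]
\end{theorem}

\begin{remark}
For small $\e$, Theorem \ref{th1} applies to $X(0)=Y(0)+\e\an x^{-\alpha}$ for all $\alpha>1$, and to $X(0)=(1+\e\an x^{-\alpha})Y(0)$ for all $\alpha>3/2$, whatever the dimension. In both cases, finite mass requires $\alpha>d/2$ and the theorem of \cite{CdS1} requires $\alpha>d/2+1$.
\end{remark}

\begin{remark}
The hypotheses on $f$ in \cite{CdS1} imply (H1) and (H2). Indeed, if $g$ is bounded, radial and nonincreasing, then $\int|\xi|^{2s}g<\infty$ gives (H1). Such a $g$ is a superposition of indicator functions of balls. A ball of radius $r$ satisfies (H2) with constant $Cr^{d-2}$, and $\int_0^\infty r^{d-3}g(r)dr<\infty$. Hence (H2) holds. Neither continuity nor symmetry of $g$ is needed in our theorems.

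The conditions of \cite[Corollary 1]{LS}, which are those used in \cite{CdS1}, give the bound (H3) on the real axis for all the potentials $\theta w$, $0\leq\theta\leq1$. The argument principle and the minimum principle then give (H3). For smooth positive radial equilibria and radial $\hat w\geq0$, (H3) holds without any smallness \cite{NY}.
\end{remark}

\begin{remark}
We do not settle the case $d=2$. There $s=0$, and the bound on $\rho$ fails already for the free source $2\Re\E(\bar YS(t)Z_0)$: for $Z_0=a(x/\lambda)Y(0)$ and large $\lambda$, its $L^2_{t,x}$ norm is of order $\lambda^{1/2}\|Z_0\|_{L^2_\omega L^2_x}$. Whether a long range form of stability holds for $L^2$ data is left open. Our proof of Theorem \ref{th2} does not cover $d=3$. Also, \cite{H1,BHS} allow some equilibria that do not satisfy (H1)--(H2), and \cite{H1} allows less regular data when $w$ is smooth.
\end{remark}

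We now describe the proof. As in \cite{LS,H1,BHS}, we solve an equation for $\rho$ alone, after inverting the linear response. The difficulty is that a potential which is only in $L^2_t\dot H^s$ creates slowly decaying phases. The field $X-Y$ is then too large at low frequency to close the estimates of \cite{CdS1}. These phases almost cancel in the covariance. We measure its kernel in $L^2$ spaces whose weights vanish on the diagonal in frequency, and we show that the propagator preserves these spaces.

The main new estimate is Proposition \ref{pr:quad}. It controls the nonlinear part of the density by the $L^\infty_t$ norm of the kernel, with no dispersive information on the kernel. It starts from the Fourier representation of the density that is customary in Landau damping. As in the work of Bedrossian, Masmoudi and Mouhot \cite{BMM} on echoes, it exploits the fact that lines are thin in dimension $d\geq3$. The field is finally recovered from commutators of the propagator with cutoff functions.

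Sections \ref{s:tool} and \ref{s:principle} contain the tools and the reduction to the density. Section \ref{s:prop} deals with the propagator, Section \ref{s:lin} with the linear terms, Section \ref{s:quad} with the quadratic term and Section \ref{s:data} with the initial datum. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s:proof}, and Theorem \ref{th3} in Section \ref{s:inst}.

\subsection*{Notations}

We write $\hat u(k)=\int e^{-ik\cdot x}u\,dx$ and $\tilde u=(2\pi)^{-d}\hat u$. We set $[k]=\min(1,|k|)$ and $q=2d/(d-1)$. For potentials and densities we use the norms
\[
\|V\|_{\Theta_\beta}=\big\|[k]^\beta\an k^s\tilde V\big\|_{L^2(\R_+\times\R^d)},
\]
which get weaker as $\beta$ increases. We write $\Theta=L^2(\R_+,\dot H^s)$, which is $\Theta_s$ with an equivalent norm, and $\Theta(I)$ when time is restricted to $I$. The letter $C_A$ denotes constants depending only on $A,d,f$ and on the weights involved.

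The constant $m$ only contributes a phase, so we take $m=0$ in the proofs. We consider only $t\geq0$. Negative times follow from the symmetry $X\mapsto\bar X(-t)$, which replaces $g$ by $g(-\,\cdot)$ and preserves the hypotheses.

\section{Toolbox}\label{s:tool}

We work on the Fourier side. A \emph{kernel} is a function $K(\xi,\eta)$, identified with an operator on $L^2(\R^d)$. We always write $k=\xi-\eta$ and $v=(\xi+\eta)/2$, and we also view $K$ as a function of $(k,v)$. For a weight $\mu(\xi,\eta)$, the norm of $L^2(\mu)$ is $\|\mu K\|_{L^2}$.

The functions $f$, $g$ and $S(t)=e^{-it|\xi|^2}$ act by multiplication, and a potential $V$ has kernel $\tilde V(k)$. Thus $V^\sharp(t)=S(-t)V(t)S(t)$ has kernel $e^{2itk\cdot v}\tilde V(t,k)$. The density $\rho[K]$ is defined by $\tilde\rho[K](k)=\int K(k,v)dv$.

The kernel $B$ of a field $Z^1$ is defined by $Z^1(x)=\iint e^{i\xi\cdot x}B(\xi,\eta)\,d\xi\,dW(\eta)$. Up to a constant,
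\[
\|Z^1\|_{L^2_\omega\dot H^\sigma}=\|B\|_{L^2(|\xi|^\sigma)},\qquad\|Z^1\|_{\HH^\sigma}=\|B\|_{L^2(|k|^\sigma)}.
\]
The field $Y(0)$ corresponds to multiplication by $f$. Two fields with kernels $B,B'$ satisfy $\E(Z\bar Z')=\rho[BB'^*]$.

The following computation is classical, see \cite{CHP,CdS1}. Put $e=k/|k|$ and
\[
\cR[\mu](k)=\sup_{y\in\R}\int_{v\cdot e=y}\mu(k,v)^2\,d\sigma(v).
\]

\begin{lemma}
For $k\neq0$, any weight $\mu$ and any interval $I$,
\begin{align}
\int_\R\big|\tilde\rho[S(t)KS(-t)](k)\big|^2dt&=\frac\pi{|k|}\int_\R\Big|\int_{v\cdot e=y}K\,d\sigma\Big|^2dy\leq\frac\pi{|k|}\cR[\mu^{-1}](k)\int|\mu K|^2dv,\label{free}\\
\Big\|\int_IV^\sharp(t)\,dt\Big\|_{L^2(\mu)}^2&\leq\int_I\int_{\R^d}\frac\pi{|k|}\cR[\mu](k)\,|\tilde V(t,k)|^2\,dk\,dt.\label{source}
\end{align}
\end{lemma}

\begin{proof}
The phase $e^{\pm2itk\cdot v}$ depends on $v$ only through $y=v\cdot e$. Apply Plancherel's theorem in the variables $(t,y)$, and for \eqref{free} the Cauchy--Schwarz inequality on each hyperplane.
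\end{proof}

Let $H$ be a Hilbert space and $1\leq p<\infty$. We denote by $\cV^p(H)$ the space of continuous $u:\R_+\to H$ for which
\[
\|u\|_{\cV^p}=\sup_t\|u(t)\|+\sup_{t_0<\dots<t_n}\Big(\sum_j\|u(t_{j+1})-u(t_j)\|^p\Big)^{1/p}
\]
is finite. Such functions have a limit at infinity. The right side of \eqref{source} is additive in $I$, so \eqref{source} also bounds $\int_0^tV^\sharp$ in $\cV^2(L^2(\mu))$.

A \emph{$p$-atom} is a step function $\sum_j\mathbf 1_{[t_j,t_{j+1})}\phi_j$ with finitely many steps, the last one possibly unbounded, and with $\sum\|\phi_j\|^p\leq1$. We use the following embedding of Koch and Tataru \cite{KT}, see \cite[Corollary 2.6]{HHK}.

\begin{lemma}\label{atoms}
If $1\leq p_1<p_2<\infty$, every $u\in\cV^{p_1}(H)$ is a sum $\sum c_na_n$ of $p_2$-atoms, with $\sum|c_n|\lesssim\|u\|_{\cV^{p_1}}$.
\end{lemma}

For a time dependent kernel we put $u_K(t,x,\eta)=\int e^{ix\cdot\xi-it|\xi|^2}K(t,\xi,\eta)d\xi$. The pair $(4,q)$ is Schr\"odinger admissible. The Strichartz and Minkowski inequalities therefore give
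\begin{equation}\label{stri}
\|u_K\|_{L^4_tL^2_\eta L^q_x}\lesssim1\qquad\text{if $K$ is a $4$-atom in $L^2$.}
\end{equation}
By Lemma \ref{atoms}, the left side is also $\lesssim\|K\|_{\cV^2(L^2)}$ for general $K$.

\section{Principle}\label{s:principle}

Suppose first that the real potential $V$ and the datum are \emph{smooth}. By this we mean that $V\in C_c([0,\infty),\mathcal S)$, that the kernel $B_0$ of $Z_0^1$ is in $C_c^\infty$, and that $Z_0^\perp$ is a finite sum of Schwartz functions times random variables.

Let $U_V(t)$ be the propagator of $-\Delta+V(t)$, and let $\Gamma_V(t)=S(-t)U_V(t)$, so that $i\partial_t\Gamma_V=V^\sharp\Gamma_V$. The solution of $i\partial_tX=(-\Delta+V)X$ with datum $Y(0)+Z_0$ is $X_V=Y+Z_V$, where
\[
S(-t)Z_V(t)=(\Gamma_V(t)-1)Y(0)+\Gamma_V(t)Z_0 .
\]
The first term has kernel $(\Gamma_V(t)-1)f$. Expanding the square gives
\[
\E(|X_V|^2)-\E(|Y|^2)=\rho[S(t)R_VS(-t)]+2\Re\rho[S(t)P_VS(-t)]+\E(|U_VZ_0|^2),
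\]
with $R_V=\Gamma_Vg\Gamma_V^*-g$ and $P_V=\Gamma_VB_0\bar f\,\Gamma_V^*$. These kernels solve
\begin{equation}\label{RP}
R_V(t)=-i\int_0^t[V^\sharp,g]\,d\tau-i\int_0^t[V^\sharp,R_V]\,d\tau,\qquad P_V(t)=B_0\bar f-i\int_0^t[V^\sharp,P_V]\,d\tau .
\end{equation}
The equations hold in $L^1(\R^{2d})$, where the density is an absolutely convergent integral. We define
\[
\cB(V,K)(t)=-i\rho\Big[S(t)\int_0^t[V^\sharp(\tau),K(\tau)]\,d\tau\,S(-t)\Big],\qquad\mathcal LV=\cB(V,g).
\]
Then
\begin{equation}\label{dens}
\E(|X_V|^2)-\E(|Y|^2)=\rho_0+\mathcal LV+\cN(V)+\cQ(V),
\end{equation}
where
\[
\rho_0=2\Re\rho[S(t)B_0\bar fS(-t)],\quad\cN(V)=\cB(V,R_V)+2\Re\cB(V,P_V),\quad\cQ(V)=\E(|U_VZ_0|^2).
\]
Only $\cQ$ depends on $Z_0^\perp$. We collect here the estimates proved in Sections \ref{s:prop}--\ref{s:data}. Smallness of $V$ is not assumed, which will matter for Theorem \ref{th3}.

\begin{proposition}\label{pr:main}
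Let $d\geq3$, assume {\rm(H1)--(H2)}, and let $E$ be $L^2_\omega\dot H^s$ or $E_s$. If $\|V\|_\Theta,\|V'\|_\Theta\leq A$, then $\|\Gamma_V(t)Z_0\|_E\leq C_A\|Z_0\|_E$ and
\begin{align}
\sup_t\|Z_V(t)-Z_{V'}(t)\|_F&\leq C_A(1+\|Z_0\|_E)\|V-V'\|_\Theta,\label{m1}\\
\|\cQ(V)\|_\Theta\leq C_A\|Z_0\|_E^2,\qquad\|\cQ(V)-\cQ(V')\|_\Theta&\leq C_A\|Z_0\|_E^2\|V-V'\|_\Theta,\label{m2}
\end{align}
\begin{equation}\label{m3}
\|\cN(V)-\cN(V')\|_\Theta\leq C_A\big(\|V\|_{\Theta_{s+1/8}}+\|V'\|_{\Theta_{s+1/8}}+\|Z_0^1\|_E\big)\|V-V'\|_\Theta .
\end{equation}
Moreover $\cN(0)=0$, and for every $\sigma$,
\begin{equation}\label{m4}
\|\rho_0\|_\Theta\lesssim\|Z_0\|_{L^2_\omega\dot H^s},\qquad\|\rho_0\|_{L^2_t\dot H^{\sigma+1/2}}\lesssim\|Z_0^1\|_{\HH^\sigma}.
\end{equation}
\end{proposition}

It suffices to prove this for smooth potentials and data. By density, $X_V$, $\cN$ and $\cQ$ then extend to all real $V\in\Theta$ and all $Z_0\in E$, with the same bounds. The operator $\mathcal L$ is continuous from $\Theta$ to $L^2_{loc}\dot H^s$, by \eqref{L} below. Since $F\subset(L^d_x+L^{2d}_x)L^2_\omega$ and $\dot H^s\subset L^d$, both \eqref{dens} and the equation $i\partial_tX_V=(-\Delta+V)X_V$ pass to the limit in the sense of distributions. The values of all these objects on $[0,T]$ depend only on $V|_{[0,T]}$.

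\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq} on $[0,T]$ is a field $X\in Y+C([0,T],F)$ such that $\rho\in\Theta([0,T])$ and $X=X_{w*\rho}$. A global solution is a solution on every bounded interval.
\end{definition}

Put $L\rho=\mathcal L(w*\rho)$. By \eqref{dens}, solutions correspond exactly to the real functions $\rho\in\Theta([0,T])$ such that
\begin{equation}\label{fix}
(1-L)\rho=\rho_0+\cN(w*\rho)+\cQ(w*\rho).
\end{equation}

\section{Strichartz estimates and the propagator}\label{s:prop}

\begin{definition}
A weight $\mu(\xi,\eta)$ is \emph{admissible in $\xi$} if there are $C>0$ and $0\leq a<\frac{d-1}2$ such that
\[
\frac{\mu(\xi,\eta)}{\mu(\xi',\eta)}\leq C\Big(1+\frac{|\xi-\xi'|}{\operatorname{dist}(\{\xi,\xi'\},\{0,\eta\})}\Big)^a
\]
for almost all $\xi,\xi',\eta$. It is \emph{admissible} if both $\mu(\xi,\eta)$ and $\mu(\eta,\xi)$ are admissible in $\xi$.
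\end{definition}

\begin{lemma}
The weights $|\xi|^s$, $|k|^s$ and $|\xi|^s\an\eta^{s+1/4}$ are admissible. So is $[k]^\beta\an\xi^a\an\eta^b$ whenever $|\beta|,a,b\in[0,\frac{d-1}2)$.
\end{lemma}

\begin{proof}
The first three cases follow from the triangle inequality, since $s+\frac14<\frac{d-1}2$. For the last one, put $D=|\xi-\xi'|$ and $h=\min([\xi-\eta],[\xi'-\eta])$. If $h=1$, the ratio is at most $(1+D/|\xi'|)^a$. If $h<1$, it is at most $(1+[D]/h)^{|\beta|}(1+D)^a$, and $(1+[D]/h)(1+D)\leq4(1+D/h)$.
\end{proof}

The next lemma is a weighted form of Bourgain's bilinear estimate \cite{B}.

\begin{lemma}\label{bil}
Let $\mu$ be admissible in $\xi$. There is $p>2$ such that, for all $p$-atoms $K$ in $L^2(\mu)$ and $K'$ in $L^2(\mu^{-1})$,
\begin{equation}\label{bil1}
\Big\|\int u_K\,\overline{u_{K'}}\,d\eta\Big\|_{L^2_t\dot H^{-s}_x}\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
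\emph{Step 1: $\mu=1$ and $p=4$.} This follows from \eqref{stri} and the embedding $L^{q/2}=L^{d/(d-1)}\subset\dot H^{-s}$. For constant kernels it holds on the whole time axis.

\emph{Step 2: general $\mu$ and $p=2$.} Summing the squares over the common refinement of the two partitions reduces the claim to constant kernels. By the Minkowski and Cauchy--Schwarz inequalities we may also fix $\eta$. Let $\phi=K(\cdot,\eta)$, $\psi=K'(\cdot,\eta)$ and $\ell=\xi-\xi'$. Since $2s+1=d-1$, the identity in \eqref{free} bounds the square of the norm by a constant times
\begin{equation}\label{plane}
\int_{\R^d}|\ell|^{1-d}\int_\R\Big(\int_{\xi\cdot\ell=y|\ell|}|\phi(\xi)|\,|\psi(\xi')|\,d\sigma\Big)^2dy\,d\ell .
\end{equation}
Admissibility gives $|\phi(\xi)\psi(\xi')|\lesssim|\mu\phi|(\xi)\,|\mu^{-1}\psi|(\xi')\,(1+\Upsilon)$, where
\[
\Upsilon=\sum_{c\in\{0,\eta\}}\ \sum_{\zeta\in\{\xi,\xi'\}}\Big(\frac{|\ell|}{|\zeta-c|}\Big)^a\mathbf 1_{|\zeta-c|\leq|\ell|}.
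\]
The contribution of the term $1$ to \eqref{plane} is a multiple of the squared $L^2_t\dot H^{-s}$ norm of a product of two free waves, whose data have Fourier transforms $|\mu\phi|$ and $|\mu^{-1}\psi|$. Step 1 bounds it. As $2a<d-1$, the integral of $\Upsilon^2$ over each hyperplane is $O(|\ell|^{d-1})$. The Cauchy--Schwarz inequality on the hyperplane then bounds the contribution of $\Upsilon$ by $C\|\mu\phi\|_{L^2}^2\|\mu^{-1}\psi\|_{L^2}^2$.

\emph{Step 3.} The weight $\mu^{1/\theta}$ is admissible in $\xi$ for some $\theta<1$. Fix the two partitions. The expression in \eqref{bil1} is sesquilinear in the values of the steps. It is bounded on $\ell^4L^2\times\ell^4L^2$ and on $\ell^2L^2(\mu^{1/\theta})\times\ell^2L^2(\mu^{-1/\theta})$, uniformly in the partitions. Complex interpolation gives the result with $\frac1p=\frac\theta2+\frac{1-\theta}4<\frac12$.
\end{proof}

\begin{proposition}\label{pr:prop}
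Let $\mu$ be admissible in $\xi$, and let $\|V\|_\Theta,\|V'\|_\Theta\leq A$. For $\Phi\in\cV^2(L^2(\mu))$, the equation
\[
K_V(t)=\Phi(t)-i\int_0^tV^\sharp K_V\,d\tau
\]
has a unique solution in $\cV^2(L^2(\mu))$. There is $p'<2$ such that
\begin{equation}\label{prop1}
\|K_V\|_{\cV^2}\leq C_A\|\Phi\|_{\cV^2},\qquad\|K_V-K_{V'}\|_{\cV^{p'}}\leq C_A\|V-V'\|_\Theta\|\Phi\|_{\cV^2}.
\end{equation}
The same holds if the equation is solved backwards from a time $t_0$. If $\mu$ is admissible, it also holds with $[V^\sharp,K_V]$ in place of $V^\sharp K_V$.
\end{proposition}

\begin{proof}
We have $\an{V^\sharp K,K'}_{L^2}=(2\pi)^{-d}\iint Vu_K\overline{u_{K'}}\,dx\,d\eta$. Let $p$ be given by Lemma \ref{bil}, and let $p'$ be its conjugate. By Lemmas \ref{atoms} and \ref{bil},
\[
\Big|\int\an{V^\sharp K,K'}\,dt\Big|\lesssim\|V\|_\Theta\|K\|_{\cV^2(L^2(\mu))}
\]
for every $p$-atom $K'$ in $L^2(\mu^{-1})$. By the duality between $\ell^p$ and $\ell^{p'}$, this means that
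\begin{equation}\label{duh}
\Big\|\int_0^tV^\sharp K\,d\tau\Big\|_{\cV^{p'}(L^2(\mu))}\lesssim\|V\|_\Theta\|K\|_{\cV^2(L^2(\mu))}.
\end{equation}
Restricting $V$ to short intervals shows that the integral is continuous in $t$. Since $KV^\sharp=(V^\sharp K^*)^*$, the bound \eqref{duh} holds for the commutator when $\mu$ is admissible.

Split $\R_+$ into $O(1+A^2)$ intervals on which $V$ is small in $\Theta$. On each of them the equation is solved by a Neumann series, which gives the first bound. The difference $D=K_V-K_{V'}$ satisfies
\[
D=-i\int_0^t(V-V')^\sharp K_{V'}\,d\tau-i\int_0^tV^\sharp D\,d\tau .
\]
The first bound and \eqref{duh} control $D$ in $\cV^2$. A second use of \eqref{duh} controls it in $\cV^{p'}$.
\end{proof}

For smooth $V$, the operator $V^\sharp(t)$ is bounded on $L^2(\mu)$, so $K_V$ is given by the usual Dyson series and does not depend on the choice of $\mu$. When $\mu$ depends only on $\xi$, the variable $\eta$ is a mere parameter and can be replaced by $\omega$. This is how we treat $Z^\perp$.

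\begin{lemma}\label{prod}
Let $\mu=|\xi|^s$ or $\mu=|k|^s$. Then
\[
\Big\|\int u_K\overline{u_{K'}}\,d\eta\Big\|_\Theta\lesssim\|K\|_{\cV^2(L^2(\mu))}\|K'\|_{\cV^2(L^2(\mu))}.
\]
\end{lemma}

\begin{proof}
The fractional Leibniz rule and the embedding $\dot W^{s,q}\subset L^{2d}$ give $\|u\bar u'\|_{\dot H^s}\lesssim\|u\|_{\dot W^{s,q}}\|u'\|_{\dot W^{s,q}}$. For $\mu=|\xi|^s$, we conclude by \eqref{stri}. For $\mu=|k|^s$, we first multiply both factors by $e^{-i\eta\cdot x}$, which does not change the product.
\end{proof}

\section{Linear terms}\label{s:lin}

A direct computation, as in \cite{LS}, gives
\begin{equation}\label{L}
\widetilde{\mathcal LV}(t,k)=-2\int_0^t\sin((t-\tau)|k|^2)\,\hat g(2(t-\tau)k)\,\tilde V(\tau,k)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:L}
Under {\rm(H3)}, the Volterra operator $1-L$ has an inverse that preserves real functions and is bounded on each $\Theta_\beta$. This inverse is also bounded for the norms $\|e^{-\Lambda t}\cdot\|_{\Theta([0,T])}$, uniformly in $\Lambda\geq0$ and $T$. Under {\rm(H1)--(H2)},
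\begin{equation}\label{log}
|m_f(\zeta,k)|\lesssim\log(1/|k|)\qquad\text{for }0<|k|\leq1/2 .
\end{equation}
\end{lemma}

\begin{proof}
For each $k$, \eqref{L} is a convolution in time with a bounded kernel, so $1-L$ is invertible on $L^2_{loc}(\R_+)$. After a Laplace transform, the inverse is multiplication by $(1-\hat wm_f)^{-1}$. This function is bounded and holomorphic in $\Im\zeta<0$. The bounds follow from the Paley--Wiener theorem and causality. The operator $L$ preserves real functions, hence so does the inverse.

Let $\varphi(y)=\int_{v\cdot e=y}g\,d\sigma$. It is integrable, and it is Lipschitz by (H2). We have
\[
m_f(\zeta,k)=\frac12\int_\R\frac{\psi(y)\,dy}{y+\zeta/(2|k|)},\qquad\psi(y)=\frac{\varphi(y+|k|/2)-\varphi(y-|k|/2)}{|k|}.
\]
Here $\|\psi\|_{L^\infty}\lesssim1$ and $\|\psi'\|_{L^\infty}+\|\psi\|_{L^1}\lesssim|k|^{-1}$. Split the integral at the distances $|k|$ and $1/|k|$ from the real part of the pole. The inner and outer parts are $O(1)$, and the middle part is $O(\log(1/|k|))$.
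\end{proof}

The response of the covariance is measured in the spaces
\[
\cK_\beta=L^2(\mu_\beta),\qquad\mu_\beta=[k]^\beta\an\xi^s\an\eta^{s+1/4},\qquad|\beta|<s+\tfrac12 .
\]

\begin{lemma}\label{lem:R}
If $\|V\|_\Theta,\|V'\|_\Theta\leq A$, then
\[
\|R_V\|_{L^\infty_t\cK_\beta}\leq C_A\|V\|_{\Theta_\beta},\qquad\|R_V-R_{V'}\|_{L^\infty_t\cK_s}\leq C_A\|V-V'\|_\Theta .
\]
\end{lemma}

\begin{proof}
The kernel of $[V^\sharp,g]$ is that of $V^\sharp$ times $g(\eta)-g(\xi)$. By \eqref{source}, \eqref{RP} and Proposition \ref{pr:prop}, it suffices to show that
\[
\int_\Pi\an\xi^{2s}\an\eta^{2s+1/2}|g(\xi)-g(\eta)|^2\,d\sigma\lesssim|k|\an k^{2s}
\]
on the hyperplanes $\Pi$ orthogonal to $k$. By (H1), the function $\an\cdot^{4s+1/2}g$ is bounded. For $|k|\leq1$ the integrand is therefore $\lesssim|g(\xi)-g(\eta)|$, and (H2) applies. For $|k|\geq1$ it is $\lesssim\an k^{2s+1/2}(g(\xi)+g(\eta))$, and $g$ has bounded integrals over hyperplanes.
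\end{proof}

The response of the field itself needs the weight $[k]^{s+1/2}$, which just fails to be admissible. We gain one power of $k$ from a commutator.

\begin{lemma}\label{lem:field}
If $\|V\|_\Theta,\|V'\|_\Theta\leq A$, then
\[
\sup_t\big\|(\Gamma_V(t)-\Gamma_{V'}(t))Y(0)\big\|_{\HH^s+\HH^{s+1/2}}\leq C_A\|V-V'\|_\Theta .
\]
\end{lemma}

\begin{proof}
The norm of $\HH^s+\HH^{s+1/2}$ corresponds to the weight $[k]^{s+1/2}\an k^s$. We claim that, uniformly in $c\in\R^d$,
\begin{equation}\label{cube}
\big\|[k]^{s+1/2}\an k^s\,\mathbf 1_{|\eta-c|\leq1}\,(\Gamma_V(t)-\Gamma_{V'}(t))(\xi,\eta)\big\|_{L^2}\leq C_A\|V-V'\|_\Theta .
\end{equation}
The lemma follows by summing the squares over a lattice of points $c$, since (H1) gives $\sum_c\sup_{|\eta-c|\leq1}|f(\eta)|^2<\infty$. Translating $\xi$ and $\eta$ by $c$ amounts to replacing $V$ by $V(t,x+2ct)$, so we may take $c=0$.

For smooth $V$, the formula $\Gamma_V(t)-1=-i\int_0^t\Gamma_V(t)\Gamma_V(\tau)^*V^\sharp(\tau)d\tau$ shows that $(\Gamma_V(t)-1)\mathbf 1_{|\eta|\leq1}$ is Hilbert--Schmidt. The kernel in \eqref{cube} is thus a function.

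Take $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|\xi|\leq2\}$. Let $G=(\chi,\xi\chi)$, with values in $\R^{d+1}$. Then
\begin{equation}\label{G}
|G(\xi)-G(\eta)|\gtrsim[k]\qquad\text{for }|\eta|\leq1 .
\end{equation}
This is clear if $|\xi|\leq2$ or $\chi(\xi)\leq3/4$. In the remaining case $|\xi\chi(\xi)-\eta|\geq1/2$.

Consider the admissible weight $\nu=[k]^{s-1/2}\an\xi^s$. The difference $G(\xi)-G(\eta)$ is $O([k])$, and it vanishes unless $\xi$ or $\eta$ lies in the support of $\chi$. Hence $|k|^{-1}\cR[\nu\,|G(\xi)-G(\eta)|](k)\lesssim|k|^{2s}$. The kernel $K_V=\Gamma_VG\Gamma_V^*-G$ solves the first equation of \eqref{RP} with $G$ in place of $g$. By \eqref{source} and Proposition \ref{pr:prop}, $V\mapsto K_V(t)$ is bounded and Lipschitz with values in $L^2(\nu)$.

Apply Proposition \ref{pr:prop} to adjoints, backwards from time $t$. It shows that $K\mapsto K\Gamma_V(t)$ is a bounded operator on $L^2(\nu)$, which is Lipschitz in $V$. Since $[\Gamma_V,G]=K_V\Gamma_V$, we obtain
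\[
\big\|[\Gamma_V(t)-\Gamma_{V'}(t),G]\big\|_{L^2(\nu)}\leq C_A\|V-V'\|_\Theta .
\]
The kernel of this commutator is that of $\Gamma_V-\Gamma_{V'}$ times $G(\eta)-G(\xi)$. So \eqref{G} gives \eqref{cube}.
\end{proof}

\section{The quadratic term}\label{s:quad}

\begin{proposition}\label{pr:quad}
Let $d\geq3$ and $-s<\beta\leq s$. Then
\[
\|\cB(V,K)\|_{\Theta_\beta}\lesssim\|V\|_{\Theta_{s+1/8}}\,\|K\|_{L^\infty_t\cK_{\beta+1/8}} .
\]
\end{proposition}

\begin{proof}
Replace $K(\tau)$ by $S(\tau)K(\tau)S(-\tau)$, which has the same norm, and put $\check K(\tau,k,r)=\int e^{-ir\cdot v}K(\tau,k,v)dv$. We have
\[
[V,K](k,v)=\int\tilde V(\ell)\big(K(k-\ell,v-\ell/2)-K(k-\ell,v+\ell/2)\big)d\ell .
\]
Therefore
\[
\tilde\cB(t,k)=-2\int_0^t\int\sin((t-\tau)k\cdot\ell)\,\tilde V(\tau,\ell)\,\check K(\tau,k-\ell,2(t-\tau)k)\,d\ell\,d\tau .
\]

\emph{Step 1: dyadic decomposition.} With sharp cutoffs, we restrict to
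\[
|k|\sim N_0,\qquad|\ell|\sim N_1,\qquad|k-\ell|\sim N_2,\qquad2(t-\tau)|k|\sim R,
\]
where $N_0,N_1,N_2,R\in2^{\mathbb Z}$. We also restrict the kernel $K$ to $\min(\an\xi,\an\eta)\sim M$, with $M\geq1$ dyadic. Call $V_1$ and $K_2$ the resulting pieces of $V$ and $K$, and $\cB_R$ the resulting piece of $\cB$. Put $N=\min(N_0,N_1,N_2)$ and
\[
H(\tau,k,r)=\int|\tilde V_1(\tau,\ell)|\,|\check K_2(\tau,k-\ell,r)|\,d\ell .
\]
The sine is $O([RN_1])$. Use $\theta=2(t-\tau)|k|$ as the variable of integration and apply the Cauchy--Schwarz inequality in $\theta$. Integrating in $t$ and $k$ gives
\begin{equation}\label{BR}
\|\cB_R\|_{L^2_{t,x}}^2\lesssim[RN_1]^2\frac R{N_0^2}\int_0^\infty J(\tau)\,d\tau,\qquad J(\tau)=\int_{|k|\sim N_0}\int_{\theta\sim R}H(\tau,k,\theta e)^2\,d\theta\,dk,
\end{equation}
where $e=k/|k|$.

\emph{Step 2: two bounds for $J$.} We claim that, at each time,
\begin{equation}\label{J}
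J\lesssim N\min\Big(NM,\frac{N_0}R\Big)^{d-1}\|V_1\|_{L^2}^2\|K_2\|_{L^2}^2 .
\end{equation}

For fixed $k'$, the function $K_2(k',\cdot)$ is supported in two balls of radius $O(M)$. Let $b(k')$ be its $L^2$ norm. Plancherel's theorem in one variable and the Cauchy--Schwarz inequality on hyperplanes give
\[
\int_\R|\check K_2(k',\theta e)|^2d\theta\lesssim M^{d-1}b(k')^2
\]
for every unit vector $e$. By the inequalities of Minkowski and Young,
\[
J\lesssim M^{d-1}\big\||\tilde V_1|*b\big\|^2_{L^2(|k|\sim N_0)}\lesssim M^{d-1}N^d\|V_1\|_{L^2}^2\|K_2\|_{L^2}^2 .
\]
This is the first bound in \eqref{J}.

For the second one, we transfer the angular variable from $k$ to $r$. Write $k=\kappa e$ and $r=\theta e$. Then $dk\,d\theta=(\kappa/\theta)^{d-1}d\kappa\,dr$, so
\[
J\lesssim\Big(\frac{N_0}R\Big)^{d-1}\int_{\R^d}\int_{\kappa\sim N_0}H\Big(\kappa\frac r{|r|},r\Big)^2d\kappa\,dr .
\]
For fixed $r$, $H(\cdot,r)$ is a convolution $\alpha_1*\alpha_2$, where $\alpha_j$ is supported in a ball of radius $O(N_j)$ centred at $0$. We have
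\[
\int_{\kappa\sim N_0}(\alpha_1*\alpha_2)(\kappa e)^2\,d\kappa\lesssim N\|\alpha_1\|_{L^2}^2\|\alpha_2\|_{L^2}^2 .
\]
If $N=N_0$, this follows from the $L^\infty$ bound on the convolution. If $N=N_1$, bound the integrand by $\|\alpha_1\|_{L^2}^2\int_{|k'-\kappa e|\lesssim N_1}\alpha_2(k')^2dk'$ and integrate in $\kappa$ first. The case $N=N_2$ is symmetric. Integrating in $r$ and using Plancherel's theorem completes the proof of \eqref{J}.

\emph{Step 3: summation in $R$.} Let $R_0=N_0/(NM)$. By \eqref{BR} and \eqref{J},
\[
\|\cB_R\|_{L^2_{t,x}}\lesssim\Big(\frac N{N_0}\Big)^{\frac12}(NM)^s\,[RN_1]\min\Big(\Big(\frac R{R_0}\Big)^{\frac12},\Big(\frac{R_0}R\Big)^s\Big)\,\big\|\|V_1\|_{L^2}\|K_2\|_{L^2}\big\|_{L^2_t}.
\]
We now use that $s\geq1/2$, together with $[RN_1]\leq\min(1,(RN_1)^{1/4})$. The sum over $R$ of the factors depending on $R$ is $\lesssim[R_0N_1]^{1/4}\leq(N_0/N)^{1/4}[N_1]^{1/4}$. Hence
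\begin{equation}\label{piece}
\sum_R\|\cB_R\|_{L^2_{t,x}}\lesssim\Big(\frac N{N_0}\Big)^{\frac14}[N_1]^{\frac14}(NM)^s\,\big\|\|V_1\|_{L^2}\|K_2\|_{L^2}\big\|_{L^2_t}.
\end{equation}

\emph{Step 4: summation in the frequencies.} On the support of $K_2$,
\[
\mu_{\beta+1/8}\gtrsim N_2^s[N_2]^{\beta+\frac18-s}M^{s+\frac14}.
\]
So \eqref{piece} is summable in $M$. Put $c_{N_1}(t)=N_1^s[N_1]^{1/8}\|V_1(t)\|_{L^2}$, and let $b_{N_2}(t)$ be the $\cK_{\beta+1/8}$ norm of the part of $K(t)$ at frequency $N_2$. The contribution of $(N_0,N_1,N_2)$ to the $\Theta_\beta$ norm is then $\lesssim\gamma\,\|c_{N_1}b_{N_2}\|_{L^2_t}$, where
\[
\gamma=\Big(\frac N{N_0}\Big)^{\frac14}\Big(\frac{N_0N}{N_1N_2}\Big)^s\Big(\frac{[N_2]}{[N_0]}\Big)^{s-\beta}\Big(\frac{[N_1]}{[N_2]}\Big)^{\frac18}.
\]
The two largest of $N_0,N_1,N_2$ are comparable, and
\[
\gamma\lesssim\begin{cases}(N_1/N_0)^{1/4}&\text{if }N_1\lesssim N_0\sim N_2,\\ (N_2/N_0)^{1/8}&\text{if }N_2\lesssim N_0\sim N_1,\\ (N_0/N_1)^{s+\beta}&\text{if }N_0\lesssim N_1\sim N_2.\end{cases}
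\]
Thus the sum of $\gamma$ over $N_0$, and its sum over $(N_1,N_2)$, are both bounded uniformly in the other indices. Schur's test gives
\[
\|\cB\|_{\Theta_\beta}^2\lesssim\int\sum_{N_1,N_2}c_{N_1}^2b_{N_2}^2\,dt\lesssim\|V\|_{\Theta_{s+1/8}}^2\|K\|^2_{L^\infty_t\cK_{\beta+1/8}}.\qedhere
\]
\end{proof}

\section{Spaces for the initial datum}\label{s:data}

We complete the proof of Proposition \ref{pr:main}. The norm of $E$ corresponds to the weight $|\xi|^s$ on $Z_0^\perp$, and to the weight $|\xi|^s$ or $|k|^s$ on $Z_0^1$. Proposition \ref{pr:prop} bounds $\Gamma_VZ_0$ in $\cV^2(E)$, with Lipschitz dependence on $V$. Together with Lemma \ref{lem:field}, this gives \eqref{m1}. Together with Lemma \ref{prod}, it gives \eqref{m2}, since $U_VZ_0^1$ and $U_VZ_0^\perp$ are orthogonal in $L^2_\omega$.

The second bound of \eqref{m4} follows from the identity in \eqref{free} and the Cauchy--Schwarz inequality, because $g$ has bounded integrals over hyperplanes.

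Next we write
\[
\cB(V,R_V)-\cB(V',R_{V'})=\cB(V-V',R_V)+\cB(V',R_V-R_{V'}).
\]
By Proposition \ref{pr:quad} with $\beta=s$ and Lemma \ref{lem:R}, this difference is bounded by the right side of \eqref{m3}. It remains to treat $\cB(V,P_V)$ and the first bound of \eqref{m4}.

\emph{The case $E=E_s$.} By (H1), $\mu_s|f(\eta)|\lesssim|k|^s\an\eta^{2s+1/4}|f(\eta)|\lesssim|k|^s$. Hence $\|B_0\bar f\|_{\cK_s}\lesssim\|Z_0^1\|_{\HH^s}$. Proposition \ref{pr:prop} bounds $P_V$ in $L^\infty_t\cK_s$, with Lipschitz dependence on $V$. We conclude by Proposition \ref{pr:quad} as above.

\emph{The case $E=L^2_\omega\dot H^s$.} Let $\mu=|\xi|^s\an\eta^{s+1/4}$. Then $\|B_0\bar f\|_{L^2(\mu)}\lesssim\|Z_0^1\|_E$ by (H1). We claim that
\[
\cR[\mu^{-1}](k)\lesssim\an k^{\frac12-2s}.
\]
For $|k|\leq1$ this holds because $2s<d-1<4s+\frac12$. For $|k|\geq1$, split the hyperplane into the region $|\eta|\leq|k|/2$, the region $|\xi|\leq|k|/2$, and the rest, where $|\xi|\sim|\eta|\gtrsim|k|$. Since $d-1=2s+1$, each part contributes $O(|k|^{1/2-2s})$.

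As $s\geq1/2$, it follows that $|k|^{2s-1}\cR[\mu^{-1}](k)\lesssim1$. By \eqref{free},
\[
\|\rho[S(t)KS(-t)]\|_\Theta\lesssim\|K\|_{L^2(\mu)}
\]
for every constant kernel $K$. This proves the first bound of \eqref{m4}. The estimate extends to $2$-atoms, and hence, by Lemma \ref{atoms}, to $\cV^{p'}(L^2(\mu))$ for $p'<2$. Finally
\[
\cB(V,P_V)-\cB(V',P_{V'})=\rho[S(t)(P_V-P_{V'})S(-t)],
\]
so the second bound of \eqref{prop1} gives \eqref{m3}. Proposition \ref{pr:main} is proved.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $\sigma\leq s-\frac12$, the norm of $E_\sigma$ controls those of $Z_0$ in $E_s$ and of $Z_0^1$ in $\HH^{s-1/2}$. So \eqref{m4} gives $\|\rho_0\|_\Theta\lesssim\|Z_0\|_E$ for both choices of $E$. Consider
\[
\Psi(\rho)=(1-L)^{-1}\big(\rho_0+\cN(w*\rho)+\cQ(w*\rho)\big).
\]
Let $\|Z_0\|_E\leq1$. By Proposition \ref{pr:main} and Lemma \ref{lem:L}, $\|\Psi(0)\|_\Theta\lesssim\|Z_0\|_E$. Moreover, on the ball of radius $r\leq1$ of $\Theta$, the map $\Psi$ has Lipschitz constant $O(r+\|Z_0\|_E)$. Fix $r$ small and then $\e_0$ small. Then $\Psi$ is a contraction of this ball, and its fixed point satisfies $\|\rho\|_\Theta\leq C\|Z_0\|_E\leq r/2$. This solves \eqref{fix}. The bound on $X-Y$ follows from \eqref{m1} with $V'=0$.

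Let $\rho'$ be the density of another solution on $[0,T]$. Let $T'\leq T$ be the largest time such that $\|\rho'\|_{\Theta([0,T'])}\leq r$. The contraction property on $[0,T']$ gives $\rho'=\rho$ there. The norm is then at most $r/2$, so $T'=T$. This proves uniqueness.

Apply \eqref{m1} to $V=w*\rho$ and $V'=V\mathbf 1_{[0,T]}$. For $t\geq T$ we get
\[
\|S(-t)Z_V(t)-S(-T)Z_V(T)\|_F\lesssim\|V\|_{\Theta([T,\infty))}.
\]
Hence $S(-t)Z_V(t)$ has a limit $Z_+$ in $F$. Smooth data are dense in $F$, and their free evolution tends to $0$ in $L^d_xL^2_\omega$ by the dispersive estimate. Therefore $S(t)Z_+\to0$ in $(L^d_x+L^{2d}_x)L^2_\omega$.
\end{proof}

Theorem \ref{th2} follows from the gain of $1/8$ in Proposition \ref{pr:quad}.

\begin{lemma}\label{boot}
Let $d\geq4$ and $\sigma\in\{-1,-\frac78\}$. Let $Z_0\in L^2_\omega H^s$ satisfy $\|Z_0\|_{L^2_\omega\dot H^s}\leq\e_0$ and $Z_0^1\in\HH^\sigma$. Put $\rho_{\rm lin}=(1-L)^{-1}\rho_0$. Then $\rho\in\Theta_{\sigma+1/2}$ and $\rho-\rho_{\rm lin}\in\Theta_{-1/2}$.
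\end{lemma}

\begin{proof}
By \eqref{m4} and Lemma \ref{lem:L}, $\rho_{\rm lin}\in\Theta_{\sigma+1/2}$. Let $V=w*\rho$. Proposition \ref{pr:prop} gives $\Gamma_VZ_0\in\cV^2(L^2_\omega H^s)$. By \eqref{stri} and Sobolev's inequality, $U_VZ_0\in L^4_tL^2_\omega L^{4d/(d+1)}_x$. Since $L^{2d/(d+1)}\subset\dot H^{-1/2}$, we obtain $\cQ(V)\in\Theta_{-1/2}$.

For $\beta\geq\sigma$ we have $\mu_\beta|f(\eta)|\lesssim\an\xi^s+|k|^\sigma$. Hence $B_0\bar f\in\cK_\beta$ and $P_V\in L^\infty_t\cK_\beta$ for $\sigma\leq\beta\leq s$.

Suppose that $\rho\in\Theta_{\beta+1/8}$ with $-\frac12\leq\beta\leq s-\frac18$. Then $R_V\in L^\infty_t\cK_{\beta+1/8}$ by Lemma \ref{lem:R}, applied to smooth approximations of $V$. As $d\geq4$, we have $\beta>-s$. So Proposition \ref{pr:quad} gives $\cN(V)\in\Theta_\beta$, and \eqref{fix} gives $\rho-\rho_{\rm lin}\in\Theta_\beta$. Starting from $\rho\in\Theta_s$, we reach the conclusion in finitely many steps.
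\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The kernel $D=(\Gamma_V-1)f$ of $(\Gamma_V-1)Y(0)$ solves
\begin{equation}\label{D}
D(t)=\Phi_V(t)-i\int_0^tV^\sharp D\,d\tau,\qquad\Phi_V(t)=-i\int_0^tV^\sharp f\,d\tau .
\end{equation}
By (H1), $\cR[\an\xi^s|f(\eta)|](k)\lesssim\an k^{2s}$. Hence \eqref{source} gives
\begin{equation}\label{Phi}
\|\Phi_V\|_{\cV^2(L^2([k]^{\beta+1/2}\an\xi^s))}\lesssim\|V\|_{\Theta_\beta}.
\end{equation}

\emph{Part (i).} We have $\|z(x,\cdot)\|_{L^2_\eta}\leq\|Z_0(x)\|_{L^2_\omega}$. The Hardy--Littlewood--Sobolev inequality therefore gives $Z_0^1\in\HH^{-1}$. By Lemma \ref{boot}, $V\in\Theta_{-1/2}$. By \eqref{Phi} and Proposition \ref{pr:prop}, both $(\Gamma_V-1)Y(0)$ and $\Gamma_VZ_0$ belong to $\cV^2(L^2_\omega H^s)$. They have limits at infinity.

\emph{Part (ii).} Let $\alpha(k)=\e|k|^{1-d/2-\delta}\chi(k)$, where $\chi$ is a smooth radial cutoff equal to $1$ near $0$, and $0<\delta<1/8$. Take $Z_0=Z_0^1$ with kernel
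\[
B_0(\eta+k,\eta)=\alpha(k)\mathbf 1_\BB(\eta)/\bar f(\eta).
\]
Then $\|Z_0(x)\|_{L^2_\omega}\lesssim\e\an x^{-d/2-1+\delta}$, which is in $L^p$ if $\delta$ is small. Also $\|Z_0\|_{L^2_\omega H^s}\lesssim\e$ and $Z_0\in\HH^{-7/8}$. By Lemma \ref{boot}, $V\in\Theta_{-3/8}$ and $V-V_{\rm lin}\in\Theta_{-1/2}$, where $V_{\rm lin}=w*\rho_{\rm lin}$.

We first show that the kernel $\Gamma_VB_0+D$ of $S(-t)Z_V(t)$ differs from $\Phi_{V_{\rm lin}}$ by a term bounded in $L^2$. The term $\Gamma_VB_0$ is bounded by unitarity, and $\Phi_{V-V_{\rm lin}}$ by \eqref{Phi}. It remains to bound the integral in \eqref{D}. By \eqref{Phi} and Proposition \ref{pr:prop}, $D\in\cV^2(L^2([k]^{1/8}))$. We split $D$ at $|k|=1$ and use \eqref{stri} and Sobolev's inequality. This gives
\[
u_D\in L^4_tL^2_\eta L^q_x+L^4_tL^2_\eta L^{q_1}_x,\qquad\frac1{q_1}=\frac1q-\frac1{8d}.
\]
Moreover $V\in L^2_tH^s\subset L^2_t(L^d\cap L^{8d/9})$. By H\"older's inequality and the dual of \eqref{stri}, $\int_0^tV^\sharp D\,d\tau$ is bounded in $L^2$.

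Next we compute $\Phi_{V_{\rm lin}}$. We have $\tilde\rho_0(t,k)=2\alpha(k)\cos(t|k|^2)h(2t|k|)$, where $h(\theta)=\int_\BB e^{-i\theta\eta_1}d\eta$ is real, even and integrable. For almost every $k$, as $t\to\infty$, the kernel $\Phi_{V_{\rm lin}}(t)$ converges in $L^2_{loc}(dv)$ to
\[
-i\,\frac{f(\eta)\,\hat w(k)}{1-\hat w(k)m_f(-2k\cdot v,k)}\ \frac{\alpha(k)}{|k|}\int_0^\infty e^{i\theta v\cdot e}\cos\Big(\frac{\theta|k|}2\Big)h(\theta)\,d\theta .
\]
Here $m_f$ denotes the boundary value. As $k\to0$, the real part of the last integral converges uniformly to $\pi$ times the area of the section of $\BB$ at height $\eta\cdot e$. Consider the set where $k$ is small, $r_0/2\leq|\eta|\leq r_0$ and $|\eta\cdot e|\leq r_0/4$. On this set $|\xi|\sim1$. By (H4) and \eqref{log}, the modulus of the limit there is
\[
\gtrsim\e\,|k|^{-d/2-\delta}/\log(1/|k|),
\]
which is not square integrable. By Fatou's lemma, $\|Z_V(t)\|_{L^2_\omega\dot H^s}\to\infty$.
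\end{proof}

\section{Example of instability beyond the threshold}\label{s:inst}

We prove Theorem \ref{th3}. A very weak and very wide modulation of the gas can create a prescribed potential of large critical size. We use this potential to imprint a large phase on the mean of the field. Inflation by a phase is a classical mechanism, see \cite{CCT}. We first show how to prescribe $\rho_0$.

\begin{lemma}\label{presc}
Assume {\rm(H4)}. Let $\varrho\in L^2(\R\times\R^d)$ be real, with $\tilde\varrho(t,k)=\int e^{-it\zeta}a(\zeta,k)d\zeta$ and $a$ supported in $\{|k|\leq r_0/2,\ |\zeta|\leq r_0|k|/2\}$. There is a field $Z_0^1$ such that $\rho_0=\varrho$ and $\|Z_0^1\|_{\HH^\sigma}\lesssim\|\varrho\|_{L^2(\R,\dot H^{\sigma+1/2})}$ for all $\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal A(y)$ be the area of the section of $\BB$ at height $y$, and put
\[
B_0(\eta+k,\eta)=\frac{\mathbf 1_\BB(\eta)\,|k|\,a(2k\cdot\eta+|k|^2,k)}{\bar f(\eta)\,\mathcal A(\eta\cdot e)} .
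\]
On the support of $B_0$ we have $|\eta\cdot e|\leq r_0/2$, so the denominator is bounded below. Integrating first over the hyperplanes orthogonal to $k$, we find $\rho[S(t)B_0\bar fS(-t)]=\varrho/2$ and $\int|B_0|^2d\eta\lesssim|k|\int|a|^2d\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1: a linear model.} Take a nonzero $u_0\in\mathcal S$ with $\|u_0\|_{\dot H^s}\leq\e/2$. Take a real $\phi\neq0$ with $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. Since $\phi$ is analytic, $\nabla\phi\neq0$ almost everywhere. Thus $e^{-in\phi}u_0$ tends weakly to $0$ in $L^2$, while its modulus is fixed. By Rellich's theorem, $\|e^{-in\phi}u_0\|_{\dot H^s}\to\infty$. Fix $n$ such that this norm exceeds $1+1/\e$.

Let $\psi\in C_c^\infty((0,1))$ be real with integral $1$, and set
\[
V_*(t,x)=nT_*^{-1}\psi(t/T_*)\phi(x),\qquad u_*=U_{V_*}u_0 .
\]
By Duhamel's formula, $u_*(T_*)\to e^{-in\phi}u_0$ in $L^2$ as $T_*\to0$. By lower semicontinuity, we can fix $T_*$ such that
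\begin{equation}\label{infl}
\|u_*(T_*)\|_{\dot H^s}\geq1+1/\e .
\end{equation}
From now on, constants may depend on $V_*,u_0,T_*$, but not on the large parameter $\lambda$.

\emph{Step 2: rescaling.} We rescale potentials and densities by $V^\lambda=\lambda^{-2}V(t/\lambda^2,x/\lambda)$, and waves by $u^\lambda=\lambda^{-1}u(t/\lambda^2,x/\lambda)$. This preserves the linear equation and the norms of $\Theta$ and $\dot H^s$, while $\|V_*^\lambda\|_{\Theta_{s+1/8}}\lesssim\lambda^{-1/8}$. Let $T=\lambda^2T_*$ and $I=[0,T]$. For large $\lambda$, (H4) allows us to define $\rho_*$ by $\hat\rho_*=\hat V_*^\lambda/\hat w$.

We take $Z_0=Z_0^1+u_0^\lambda$, where $Z_0^1$ is to be chosen. The deterministic function $u_0^\lambda$ is the component $Z_0^\perp$. We look for $\rho=\rho_*+\varrho$ on $I$, and we write $V=V_*^\lambda+w*\varrho$ and $u=U_Vu_0^\lambda$. Equation \eqref{fix} becomes
\begin{equation}\label{fix2}
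(1-L)\varrho=\mathcal E+\cN(V)+\E(|U_VZ_0^1|^2)+\big(|u|^2-|u_*^\lambda|^2\big),
\end{equation}
where $\mathcal E=\rho_0-(1-L)\rho_*+|u_*^\lambda|^2$.

\emph{Step 3: choice of $Z_0^1$.} Let $\delta'>0$. We claim that, for all large $\lambda$, one can choose $Z_0^1$ such that
\begin{equation}\label{choice}
\|Z_0^1\|_{E_\sigma}\leq\delta',\qquad\|\mathcal E\|_{\Theta(I)}\leq\delta' .
\end{equation}
Take a real function $h$ with $\hat h\in C_c^\infty((0,\infty)\times(\R^d\setminus\{0\}))$ and $\|h-|u_*|^2\|_{\Theta([0,T_*])}\leq\delta'/2$. Put $\varrho_\lambda=(1-L)\rho_*-h^\lambda$, extended by $0$ to negative times. Its spatial frequencies satisfy $|k|\sim1/\lambda$. Since $L$ commutes with $\partial_t$ on functions vanishing near $t=0$, \eqref{log} gives
\[
\|\varrho_\lambda\|_\Theta+\lambda^2\|\partial_t\varrho_\lambda\|_\Theta\lesssim\log\lambda .
\]
Removing the time frequencies $|\zeta|>r_0|k|/2$ therefore changes $\varrho_\lambda$ by $O(\lambda^{-1}\log\lambda)$ in $\Theta$. Apply Lemma \ref{presc} to the truncated function. We obtain
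\[
\|\mathcal E\|_{\Theta(I)}\leq\delta'/2+O(\lambda^{-1}\log\lambda),\qquad\|Z_0^1\|_{E_\sigma}\lesssim\lambda^{s-\sigma-1/2}\log\lambda .
\]
Since $\sigma>s-\frac12$, this proves \eqref{choice}.

\emph{Step 4: the fixed point.} The last term of \eqref{fix2} does not have a small Lipschitz constant in $\Theta$. We use instead the norm
\[
\|\varrho\|_*=\|e^{-\Lambda t/\lambda^2}\varrho\|_{\Theta(I)} .
\]
By Lemma \ref{lem:L}, $(1-L)^{-1}$ is bounded for this norm by a constant $C_0$ independent of $\Lambda$ and $\lambda$. Let $\varrho,\varrho'$ have norm at most $1$ in $\Theta(I)$, and let $u,u'$ be the corresponding waves. Write
\begin{equation}\label{split}
|u|^2-|u'|^2=2\Re\big(\overline{u_*^\lambda}\,(u-u')\big)+\Re\big(\overline{(u+u'-2u_*^\lambda)}\,(u-u')\big).
\end{equation}
The function $u_*$ is bounded in every $H^N$ on $[0,T_*]$. By scaling, multiplication by $\overline{u_*^\lambda}(t)$ has norm $O(1/\lambda)$ on $\dot H^s$. Proposition \ref{pr:prop} gives $\|(u-u')(t)\|_{\dot H^s}\lesssim\|\varrho-\varrho'\|_{\Theta([0,t])}$. The squared norm $\|\cdot\|_*^2$ of the first term of \eqref{split} is thus at most
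\[
C\lambda^{-2}\int_Ie^{-2\Lambda t/\lambda^2}\|\varrho-\varrho'\|^2_{\Theta([0,t])}\,dt\leq\frac C{2\Lambda}\|\varrho-\varrho'\|_*^2 .
\]
Fix $\Lambda$ such that $C/(2\Lambda)\leq(4C_0)^{-2}$. The norms $\|\cdot\|_*$ and $\|\cdot\|_{\Theta(I)}$ are now equivalent, uniformly in $\lambda$.

Consider the ball $\|\varrho\|_*\leq\delta$, with $\delta$ small. By Lemma \ref{prod} and Proposition \ref{pr:prop}, the second term of \eqref{split} is $O(\delta)\|\varrho-\varrho'\|_*$. By \eqref{m2}, \eqref{m3} and \eqref{choice}, the map $\varrho\mapsto\cN(V)+\E(|U_VZ_0^1|^2)$ has Lipschitz constant $O(\delta+\delta'+\lambda^{-1/8})$. By the same bounds, the right side of \eqref{fix2} at $\varrho=0$ has norm $O(\delta'+\lambda^{-1/8})$.

Choose $\delta$ small, then $\delta'\leq\e/2$ much smaller, and then $\lambda$ large. Applying $(1-L)^{-1}$ to the right side of \eqref{fix2} defines a contraction of the ball. Its fixed point gives a solution $X$ of \eqref{eq} on $[0,T]$ with $\|Z_0\|_{E_\sigma}\leq\e$. Wiener integrals are centred, so $\E X=u$. By Proposition \ref{pr:prop},
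\[
\|u(T)-u_*^\lambda(T)\|_{\dot H^s}\lesssim\delta,
\]
and the left side is at most $1$ if $\delta$ was chosen small enough. With \eqref{infl}, this gives $\|\E X(T)\|_{\dot H^s}\geq1/\e$.
\end{proof}

\end{document}
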